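\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Riem}{\mathsf{R}}
\newcommand{\Weyl}{\mathsf{W}}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\Cot}{\mathsf{Y}}
\newcommand{\Bo}{\mathsf{B}}
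\newcommand{\Ein}{\mathsf{E}}
\newcommand{\FG}{\mathsf{FG}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Einstein fillings of perturbed Fefferman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct geodesically complete stationary Einstein spacetimes whose conformal infinities are Fefferman spaces over almost CR manifolds of dimension $2m+1\geq5$, or perturbations of these that preserve the null Killing field. More generally, let $\Omega\subset\C^{m+1}$ be a bounded strictly pseudoconvex domain such that $4m$ is not an $L^2$-eigenvalue of the Laplacian of its Cheng--Yau metric, for instance the ball. We show that every conformal structure close to the Fefferman space of $\partial\Omega$, and with the same null Killing field, bounds such a spacetime. This extends the Fefferman--Cheng--Yau correspondence to a setting with no Monge--Amp\`ere equation. It follows that every perturbed Fefferman space of this kind, with no smallness assumption, is locally the conformal infinity of a complete stationary Einstein spacetime.

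We also disprove, in every even dimension greater than four, Taghavi-Chabert's conjectural characterisation of perturbed Fefferman spaces by the Fefferman--Graham obstruction tensor. The counterexamples are real-analytic and obstruction-flat.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this article is the relation between Lorentzian Einstein metrics and almost Cauchy--Riemann (CR) geometry. In the integrable case, this relation is as old as Fefferman's conformal structure, which was obtained in \cite{Fef} from an approximate solution of a Monge--Amp\`ere equation on a strictly pseudoconvex domain $\Omega\subset\C^{m+1}$. Cheng and Yau \cite{CY} solved that equation exactly. Their solution is a potential $\varphi$ for a complete K\"ahler--Einstein metric $g$, and
\begin{align}\label{eq:G0}
G_0&=-(\d\phi-A)^2+g\,,& A&:=\operatorname{Im}\partial\varphi\,,
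\end{align}
is a complete Lorentzian Einstein metric on $\R\times\Omega$. It is of Einstein--Sasaki type \cite{Baum}, and it is anti-de Sitter space when $\Omega$ is the ball. Its conformal infinity is the Fefferman space of $\partial\Omega$, with the circle fibres unwrapped. We say that $G_0$ is an \emph{Einstein filling} of this Fefferman space.

Intrinsic versions of the construction \cite{Lee,CG} make no reference to $\Omega$. This allowed Leitner \cite{Lei} to extend it to partially integrable almost CR structures, and Taghavi-Chabert \cite{TC} to introduce a one-parameter family of such extensions, together with their \emph{perturbations} by a semi-basic one-form. The filling is lost in these generalisations, since there is no longer a K\"ahler potential to solve for. Einstein metrics have instead been sought inside the conformal class, and in dimensions greater than four they are scarce. Under a condition on the Weyl tensor, they exist only over CR--Einstein manifolds, and then depend on three constants \cite{TC22,TC}, see also \cite{AGSS}. It is conjectured in \cite{TC} that the shape of these solutions along the fibres is already dictated by one component of the Fefferman--Graham obstruction tensor, as it is by the Bach tensor in dimension four \cite{TC4}.

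Existence theorems for Einstein fillings begin with Graham and Lee \cite{GL}. Roth \cite{Roth} and Biquard \cite{Biq} obtained \emph{Riemannian} fillings of almost CR structures near the standard sphere, and Matsumoto \cite{Mat} extended their result to all strictly pseudoconvex domains of complex dimension at least three. In Lorentzian signature, static and stationary fillings were constructed by Anderson, Chru\'sciel and Delay \cite{ACD,CD}. There, the Killing field is timelike on the boundary, the orbit space is asymptotically real hyperbolic, and the linearised problem is that of a Riemannian Einstein metric. On a Fefferman space, by contrast, the Killing field is null and twisting, and the orbit space of $G_0$ is asymptotically complex hyperbolic. Formal fillings are available \cite{FG}, see also \cite{Mar} for CR three-manifolds, but we know of no previous construction of a complete Lorentzian filling over a non-integrable almost CR manifold.

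Our aim is to restore the filling and to settle the conjecture. Assuming $m\geq2$, we shall prove the following.
\begin{enumerate}
\item Suppose that $4m$ is not an $L^2$-eigenvalue of the Laplacian of $g$ on functions. Then every Lorentzian conformal structure near the Fefferman space of $\partial\Omega$, and with the same null Killing field, has a geodesically complete stationary Einstein filling (Theorem \ref{thm:main}). This covers the Fefferman spaces of all nearby almost CR structures, and their small perturbations by one-forms on $\partial\Omega$ (Corollary \ref{cor:almost}). In the non-integrable case, the Killing field of the filling is not the Reeb field of an Einstein--Sasaki structure.
\item Over an \emph{arbitrary} almost CR manifold with positive definite Levi form, every Fefferman space, perturbed by an arbitrary one-form on the base, is locally the conformal infinity of such a spacetime (Corollary \ref{cor:local}).
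\item The conjecture \cite[Conjecture 5.14]{TC} is false in every dimension $2m+2\geq6$, even if the whole obstruction tensor is assumed to vanish (Theorem \ref{thm:conj}).
\end{enumerate}

The first of these results is perturbative, and neither filling theorem covers perturbations that vary along the fibres, for which the problem is no longer elliptic. The main difficulty is that the linearised Einstein operator of $G_0$ is a coupled system, which is self-adjoint only for an indefinite inner product. We shall factorise it exactly into Laplacians of $g$. All the factors turn out to be invertible, with the possible exception of a single scalar one, $\Delta-4m$.

The article is organised as follows. Section \ref{sec:infinity} describes $G_0$ near infinity and introduces the function spaces. In Section \ref{sec:Laplacians} we invert the Laplacians of the Cheng--Yau metric, and in Section \ref{sec:linear} we carry out the factorisation. The fillings are constructed in Section \ref{sec:fillings}. Section \ref{sec:obstruction}, which is independent of Sections \ref{sec:Laplacians} to \ref{sec:fillings}, contains the counterexamples.

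\section{Fefferman spaces as conformal infinities}\label{sec:infinity}
\subsection{Preliminaries}
Throughout, $m\geq2$ and all data are smooth. For one-forms, we set $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $\d a(X,Y)=Xa(Y)-Ya(X)-a([X,Y])$. The Riemann, Ricci, Weyl, Schouten and Cotton tensors are denoted by $\Riem$, $\Ric$, $\Weyl$, $\Rho$ and $\Cot_{abc}=2\nabla_{[b}\Rho_{c]a}$. The action $\mathring\Riem$ of the curvature on symmetric two-tensors is normalised so that it sends the metric to $\Ric$. For a metric $G$ in dimension $2m+3$, we write
\[
\Ein(G):=\Ric(G)+(2m+2)G\,.
\]

An \emph{almost CR manifold} $(\mc M,H,J)$ will always have dimension $2m+1$, and be contact and partially integrable with positive definite Levi form. Thus $h=\frac12\d\theta(\cdot,J\cdot)$ is a metric on $H=\ker\theta$, which we extend by zero along the Reeb field $\ell$ of $\theta$. In a trivialisation of the Fefferman bundle with fibre coordinate $\phi$, the perturbed Fefferman metrics of \cite{TC} read
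\begin{align}\label{eq:pert}
\wt g=2\theta\odot\bigl(\d\phi+\mu+\wt\xi\bigr)+h\,,
\end{align}
where our $\theta$ is twice the contact form used there. The one-form $\mu$ on $\mc M$ is built from the Webster connection, the Webster scalar curvature and $\alpha$ times the squared norm of the Nijenhuis tensor, for a fixed $\alpha\in\R$. We only need to know that $\mu$ depends continuously on $J$ in the $C^\infty$ topology, and that \eqref{eq:pert} is Fefferman's metric when $J$ is integrable and $\wt\xi=0$. The \emph{perturbation one-form} $\wt\xi$ annihilates the null vector field $k=\partial_\phi$. We call the perturbation \emph{basic} if $\wt\xi$ is pulled back from $\mc M$, in which case $k$ is Killing. We let $\phi$ range over $\R$, and call a tensor \emph{invariant} if it is preserved by $k$. Invariant tensors descend to the circle bundle.

\subsection{The Cheng--Yau spacetime}
Let $\Omega\subset\C^{m+1}$ be a smoothly bounded strictly pseudoconvex domain with boundary $\mc M$. By \cite{CY}, there is a solution $\varphi$ of $\det(\varphi_{j\bar l})=\e^{(m+2)\varphi}$ such that $g=\varphi_{j\bar l}\,\d z^j\odot\d\bar z^l$ is a complete K\"ahler metric. It has bounded geometry, $\Ric(g)=-2(m+2)g$, and
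\begin{align}\label{eq:B}
|\Bo|_g\longrightarrow0\quad\text{at $\mc M$,}
\end{align}
where $\Bo$ is the difference between $\Riem(g)$ and the curvature tensor of constant holomorphic sectional curvature $-4$. See also \cite[Section 1.1]{Mat}. We denote the Levi-Civita connection of $g$ by $D$, its K\"ahler form by $\omega=g(J\cdot,\cdot)=\frac12\d A$, and its non-negative Laplacian by $\Delta$.

Define $G_0$ on $\mc Y=\R\times\Omega$ by \eqref{eq:G0}, and set $\eta=\d\phi-A$. We identify vector fields on $\Omega$ with their lifts to $\ker\eta$. Since $\d\eta=-2\omega$, the Levi-Civita connection of $G_0$ is given by
\begin{align}\label{eq:conn}
\nabla_XY&=D_XY+\omega(X,Y)k\,,&\nabla_Xk&=\nabla_kX=JX\,,&\nabla_kk&=0\,.
\end{align}
It follows that $\Riem(X,k)k=X$, $\Riem(X,Y)k=0$, and
\[
\Riem(X,Y)Z=\Riem^g(X,Y)Z+\omega(Y,Z)JX-\omega(X,Z)JY-2\omega(X,Y)JZ\,.
\]
In other words, $\Riem(G_0)$ is the sum of the pullback of $\Bo$ and the curvature tensor of constant curvature $-1$. Hence $\Ein(G_0)=0$ and $\Weyl(G_0)=\Bo$. For any other K\"ahler potential, the same computation shows that $\Ein$ is the pullback of $\Ric(g)+2(m+2)g$.

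\begin{defn}
We say that $\Omega$ is \emph{non-resonant} if $\Delta f=4mf$ has no non-zero solution $f\in L^2(\Omega,g)$.
\end{defn}

\begin{exa}\label{exa:ball}
We have $\Delta\varphi=-4(m+1)$ and $|\d\varphi|=2|A|$. For compactly supported $f$, integration by parts gives $(m+1)\|f\|^2\leq\sup|A|\,\|f\|\,\|\d f\|$. So $\Omega$ is non-resonant if $\sup|A|^2<(m+1)^2/4m$, and in particular if $|A|\leq1$. The latter condition says that $-\e^{-\varphi}$ is plurisubharmonic. It holds on the ball, where $|A|=|z|$, and on the super-pseudoconvex domains of \cite{Li}. For this estimate, compare \cite{LT}.
\end{exa}

\subsection{Expansions at infinity}
By \cite{Fef}, $\Omega$ has a positive defining function $\rho$ such that
\[
\det\bigl((-\log\rho)_{j\bar l}\bigr)=\rho^{-m-2}\bigl(1+O(\rho^{m+2})\bigr)\,.
\]
By \cite{LM}, the function $\varphi+\log\rho$ is $O(\rho^{m+1})$, and remains so after applying any number of vector fields tangent to $\mc M$. Near the boundary, let $G_\rho$ be the metric \eqref{eq:G0} with $\varphi$ replaced by $-\log\rho$. Setting $\theta=-\operatorname{Im}\partial\rho$, we find
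\[
\rho\,G_\rho=(\d\sqrt\rho)^2+2\theta\odot\d\phi-\rho_{j\bar l}\,\d z^j\odot\d\bar z^l-\rho\,\d\phi^2\,.
\]
We give $\overline{\mc Y}=\R\times\overline\Omega$ the smooth structure in which $\sqrt\rho$ is a defining function. Then $\rho\,G_\rho$ is a smooth Lorentzian metric up to the boundary $\wt{\mc M}=\R\times\mc M$, on which it induces Fefferman's metric $\wt g_0$, see \cite{Fef,Lee}. Moreover, $\Ein(G_\rho)$ is a multiple of the complex Hessian of a function that is $O(\rho^{m+2})$, so its coordinate components are $O(\rho^m)$.

Our boundary data will be the metrics
\[
\wt g_\sigma:=\wt g_0+\sigma\,,\qquad\sigma\in\Gamma(\odot^2T^*\mc M)\,,
\]
with $\sigma$ small. These are the invariant metrics near $\wt g_0$ with $\wt g_\sigma(k,\cdot)=\theta$.

\begin{rem}\label{rem:Gray}
Let $\wt g$ be any invariant metric near $\wt g_0$ for which $k$ is null. Then $\wt g(k,\cdot)$ is a contact form on $\mc M$ near $\theta$. By Gray's stability theorem, $\wt g$ becomes some $\wt g_\sigma$ after a diffeomorphism of $\mc M$ and a conformal rescaling.
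\end{rem}

We shall use the following results of Fefferman and Graham \cite{FG}, as presented in \cite[Theorem 2.1]{GH} and its proof. A Lorentzian metric $\wt g$ in dimension $2m+2$ determines natural tensors $\wt g^{(2)}=-\Rho,\wt g^{(4)},\ldots,\wt g^{(2m)}$ such that
\begin{align}\label{eq:FG}
G[\wt g]:=x^{-2}\bigl(\d x^2+\wt g+x^2\wt g^{(2)}+\cdots+x^{2m}\wt g^{(2m)}\bigr)
\end{align}
satisfies $\Ein=O(x^{2m})$ in coordinates smooth up to $x=0$. Conversely, a smoothly conformally compact metric with $\Ein=O(x^{2m})$ and boundary metric $\wt g$ takes the form $x^{-2}(\d x^2+\wt g_x)$ in a unique collar, and there it differs from $G[\wt g]$ by $O(x^{2m})$.

We fix the collar $[0,\varepsilon)\times\wt{\mc M}$ determined in this way by $G_\rho$ and $\wt g_0$. By uniqueness, it commutes with the flow of $k$. Thus $x\sim\sqrt\rho$ descends to $\Omega$, and we extend it to a positive function there.

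\subsection{Weighted spaces}
By means of $\eta$, an invariant tensor on $\mc Y$ splits into a collection of tensors on $\Omega$, which we measure with $g$ and $D$. For tensors of either kind, we write
\[
C^j_\delta:=x^\delta C^{j,1/2}\,,\qquad C^\infty_\delta:=\textstyle\bigcap_jC^j_\delta\,,
\]
where $C^{j,1/2}$ is the uniform H\"older space of $g$. Note that $C^\infty_0$ consists of tensors that are bounded with all their derivatives.

Let $(e_i)$ be a local orthonormal frame of $H$. On the collar, the frame
\begin{align}\label{eq:frame}
k\,,\qquad x\partial_x\,,\qquad xe_i\,,\qquad x^2\ell\,,
\end{align}
has structure functions that are smooth up to $x=0$. We call an invariant tensor \emph{tame} if its components in \eqref{eq:frame} are smooth up to $x=0$.

\begin{lem}\label{lem:asymp}
Near the boundary, the following statements hold.
\begin{enumerate}
\item The frame \eqref{eq:frame} is uniformly equivalent to an orthonormal frame of $\eta^2+g$, and tame tensors belong to $C^\infty_0$.
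\item The tensors $G[\wt g_\sigma]$ and $x^{-2m}\Ein(G[\wt g_\sigma])$ are tame, and depend continuously on $\sigma$ as elements of $C^\infty_0$. Further, $G_0-G[\wt g_0]\in C^\infty_{2m}$.
\item The volume density of $g$ is comparable to $x^{-2m-3}\d x\,\d\mathrm{vol}_{\mc M}$, and for all $\delta\in\R$,
\begin{align}\label{eq:barrier}
\Delta x^\delta=\bigl(\delta(2m+2-\delta)+o(1)\bigr)x^\delta\,.
\end{align}
\item We have $A\in C^\infty_0$, $\d z^j\in C^\infty_1$ and $|\partial/\partial z^j|=O(x^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
An invariant covariant tensor that is smooth on $\overline{\mc Y}$ is tame. So is $x^{-2}(\d x^2+\wt g_\sigma)$, because $\wt g_\sigma(k,k)=\wt g_\sigma(k,e_i)=0$. Hence $G_\rho$, $G[\wt g_\sigma]$, $x^{-2m}\Ein(G[\wt g_\sigma])$ and $x^{-2m}(G_\rho-G[\wt g_0])$ are tame. The components of the second and third of these depend smoothly on a finite jet of $\sigma$.

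At $x=0$, the only non-zero components of $G_\rho$ are
\[
G_\rho(x\partial_x,x\partial_x)=G_\rho(xe_i,xe_i)=G_\rho(k,x^2\ell)=1\,,\qquad G_\rho(k,k)=-1\,.
\]
So $G_\rho$ is uniformly non-degenerate in this frame, and $G_\rho+2G_\rho(k,\cdot)^2$ is uniformly positive. By Koszul's formula, the connection coefficients of $G_\rho$ are smooth up to $x=0$. In particular, $J=\nabla k$ is tame. Now, $G_0-G_\rho$ is built from tame tensors and the first two covariant derivatives of $\varphi+\log\rho$. Its components, and all their derivatives along the frame, are therefore $O(x^{2m+2})$. This proves (1) and (2).

On invariant functions, $\Delta=-\nabla^a\nabla_a$. Statement (3) is thus a direct computation with the normal form of $G_\rho$, followed by the comparison with $G_0$. For (4), the derivatives of $\varphi$ along \eqref{eq:frame} are bounded, those of $z^j$ are $O(x)$, and $g\leq C\rho^{-2}|\d z|^2$.
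\end{proof}

\section{Laplacians of the Cheng--Yau metric}\label{sec:Laplacians}
We also write $\Delta$ for the Lichnerowicz Laplacian of $g$, and set
\[
\Lambda_j:=\Delta+4(m+j)\,,\qquad j=0,1,2\,.
\]
On one-forms, $\Delta=D^*D-2(m+2)$ is the Hodge Laplacian. A symmetric two-tensor splits as $q=q^++q^-$ into Hermitian and anti-Hermitian parts. By definition of $\Bo$,
\begin{align}\label{eq:Lambda2}
\Lambda_2q=D^*Dq-2\mathring\Riem^gq=D^*Dq+2(\tr q)g+4q^+-8q^--2\mathring\Bo q\,.
\end{align}
The operator $\Delta$ preserves this splitting, and on Hermitian tensors it corresponds to the Hodge Laplacian on $(1,1)$-forms.

The next lemma is the barrier argument of \cite{GL}, modified on a compact set.

\begin{lem}\label{lem:barrier}
Let $L=D^*D+\mc R$ act on a tensor bundle over $\Omega$, where $\mc R\in C^\infty_0$ is symmetric. Suppose that the lowest eigenvalue $\lambda$ of $\mc R$ satisfies $\liminf_{x\to0}\lambda\geq-c$, and let $I=\{\delta\,|\,\delta(2m+2-\delta)>c\}$. If $L$ is injective on $\bigcap_{\delta\in I}C^\infty_\delta$, then it is bijective on $C^\infty_\delta$ for every $\delta\in I$.
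\end{lem}

\begin{proof}
Let $I'\subset I$ be a compact interval. By \eqref{eq:barrier}, there are $\epsilon>0$ and a compactly supported function $V\geq0$ such that
\[
\Delta x^\delta+(\lambda+V)x^\delta\geq\epsilon x^\delta\,,\qquad\text{for all $\delta\in I'$.}
\]
Where $s\neq0$, Kato's inequality gives $\Delta|s|+(\lambda+V)|s|\leq|(L+V)s|$. Hence, whenever $x^{-\delta}|s|$ attains its maximum at an interior point,
\begin{align}\label{eq:max}
\epsilon\sup x^{-\delta}|s|\leq\sup x^{-\delta}|(L+V)s|\,.
\end{align}
Thus the Dirichlet problem for $L+V$ on an exhaustion of $\Omega$ is uniquely solvable, with uniform bounds. Schauder estimates then show that $L+V:C^{j+2}_\delta\to C^j_\delta$ is onto. For $\delta$ in the interior of $I'$, it is also injective, by \eqref{eq:max} with a slightly smaller weight.

Multiplication by $V$ is compact, so $L$ is Fredholm of index zero. If $Ls=0$, then $s=(L+V)^{-1}Vs$ belongs to $C^\infty_{\delta'}$ for every $\delta'$ in the interior of $I'$. Since $I'$ is arbitrary, $s=0$.
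\end{proof}

\begin{prop}\label{prop:Laplacians}
For $2<\delta<2m$, the following operators are bijective on $C^\infty_\delta$:
\begin{enumerate}
\item $\Delta+c$ on functions and on one-forms, for any constant $c\geq0$;
\item $\Lambda_0$ on Hermitian symmetric tensors;
\item $\Lambda_2$ on anti-Hermitian symmetric tensors;
\item $\Delta-4m$ on functions, provided that $\Omega$ is non-resonant.
\end{enumerate}
On functions, $\Delta$ is bijective on $C^\infty_\delta$ for all $0<\delta<2m+2$.
\end{prop}

\begin{proof}
By \eqref{eq:B} and \eqref{eq:Lambda2}, the potentials in the four cases are bounded below at infinity by $-2(m+2)$, $-4$, $-8$ and $-4m$ respectively. Since $m\geq2$, Lemma \ref{lem:barrier} applies with $c=4m$, for which $I=(2,2m)$. For the last statement, it applies with $c=0$. We need only consider kernel elements that lie in $C^\infty_{\delta'}$ for all $\delta'<2m$. As $2m>m+1$, these are square-integrable together with all their derivatives.

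This settles (4). Since the Hodge Laplacian is non-negative, it also settles (2), and (1) for $c>0$. A harmonic function that decays is zero. A harmonic one-form $b$ that decays in this way is closed, and $\omega\wedge b$ is harmonic. Following Gromov \cite{Gro}, we write $2\,\omega\wedge b=\d(A\wedge b)$ with $A$ bounded. Integration by parts gives $\omega\wedge b=0$, so $b=0$.

The vanishing of the kernel in (3) is due to Matsumoto \cite{Mat}. For domains in $\C^{m+1}$, there is the following short argument. By Koiso's formula \cite{Koi}, see also \cite[Chapter 12]{Bes}, raising an index turns $\Lambda_2$ into a positive multiple of the $\bar\partial$-Laplacian on $(0,1)$-forms with values in $T^{1,0}\Omega$. A kernel element thus gives $\psi=\psi^j\otimes\partial/\partial z^j$ with $\bar\partial\psi=0$ and $\bar\partial^*\psi=0$.

Choose $\delta'$ with $m+\frac32<\delta'<2m$. By Lemma \ref{lem:asymp}(4), $\psi^j\in C^\infty_{\delta'+1}$. Since $\delta'+1<2m+2$, we can solve $\bar\partial^*\bar\partial v^j=\bar\partial^*\psi^j$ for functions $v^j\in C^\infty_{\delta'+1}$. Then $\psi^j-\bar\partial v^j$ is a harmonic one-form, and vanishes by (1). Hence $\psi=\bar\partial v$, where $v=v^j\partial/\partial z^j$ has norm $O(x^{\delta'-1})$. As $2\delta'-1>2m+2$, the product $|v||\psi|$ is integrable, and $\|\psi\|^2=\langle v,\bar\partial^*\psi\rangle=0$.
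\end{proof}

\section{The linearised Einstein operator}\label{sec:linear}
In this section, we invert the operators
\[
P:=\nabla^*\nabla-2\mathring\Riem\,,\qquad Q:=\nabla^*\nabla+2m+2\,,
\]
of the metric $G_0$, acting on invariant symmetric two-tensors and invariant one-forms respectively. Here $\nabla^*\nabla=-\nabla^a\nabla_a$, which is elliptic on invariant tensors because $k$ is timelike. Decompositions of Laplacians along the Reeb field are familiar from Riemannian Sasaki--Einstein geometry, see e.g.\ \cite{Sch}.

\subsection{Reduction to the orbit space}
For a one-form $b$ on $\Omega$, let $Jb=-b\circ J$, let $Sb$ be the symmetric part of $Db$, and set $S^\pm b=(Sb)^\pm$. The divergence is the trace of $D$, so that $\dv\d f=-\Delta f$ and $\dv J\d f=0$. We represent an invariant one-form $r\eta+z$ by the pair $(r,z)$, and an invariant symmetric tensor
\[
\gamma=u\,\eta^2+2\eta\odot a+q
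\]
by the triple $(u,b,q)$, where $b=Ja$.

\begin{lem}\label{lem:system}
We have $Q(r,z)=(\Delta r-2\dv Jz,\ \Lambda_1z+2J\d r)$. The components of $P(u,b,q)$ are
\begin{subequations}\label{eq:P}
\begin{align}
u'&=(\Delta-4m-4)u-4\dv b-4\tr q\,,\label{eq:Pu}\\
b'&=(\Delta-4)b-2\,\d u-2\dv(q^+-q^-)\,,\label{eq:Pb}\\
q'^+&=\Lambda_0q^+-4ug-4S^+b\,,\label{eq:Pp}\\
q'^-&=\Lambda_2q^-+4S^-b\,.\label{eq:Pm}
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
By \eqref{eq:conn}, $\nabla_X=D_X+\Phi_X$ for an algebraic operator $\Phi$ that is parallel for $D$. Summing over an orthonormal frame of $g$, we get
\begin{align}\label{eq:rough}
\nabla^*\nabla=D^*D-2\textstyle\sum\Phi_iD_i-\sum\Phi_i^2+\nabla_k^2\,.
\end{align}
On one-forms, $\Phi_X(r,z)=((Jz)(X),-rJX^\flat)$, so that
\[
\textstyle\sum\Phi_iD_i(r,z)=(\dv Jz,-J\d r)\,,\qquad\sum\Phi_i^2(r,z)=((2m+2)r,z)\,,\qquad\nabla_k^2(r,z)=(0,-z)\,.
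\]
This gives $Q$. On symmetric tensors, with $q^J=q(J\cdot,J\cdot)=q^+-q^-$, we have
\[
\Phi_X(u,b,q)=\bigl(2b(X),\ q^J(X,\cdot)+uX^\flat,\ 2(X^\flat\odot b)^J\bigr)\,.
\]
Therefore
\begin{align*}
\textstyle\sum\Phi_iD_i\gamma&=\bigl(2\dv b,\ \dv q^J+\d u,\ 2S^+b-2S^-b\bigr)\,,\\
\textstyle\sum\Phi_i^2\gamma&=\bigl(2\tr q+4(m+1)u,\ (2m+5)b,\ 2q+2ug\bigr)\,,\\
\nabla_k^2\gamma&=\bigl(0,\ -b,\ -4q^-\bigr)\,.
\end{align*}
From the curvature of $G_0$, we have $\mathring\Riem\gamma=\gamma-(\tr q-u)G_0+\mathring\Bo q$, that is,
\[
\mathring\Riem\gamma=\bigl(\tr q,\ b,\ q-(\tr q-u)g+\mathring\Bo q\bigr)\,.
\]
Substituting into \eqref{eq:rough} and using \eqref{eq:Lambda2} yields \eqref{eq:P}.
\end{proof}

Since $g$ is K\"ahler--Einstein, $\Delta$ commutes with $\d$, $\dv$, $\tr$, $J$ and $S^\pm$, see \cite{Lic}. We shall need two further identities.

\begin{lem}\label{lem:div}
For any one-form $b$ on $\Omega$,
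\begin{align*}
4\dv S^+b&=-\Delta b+\d\dv b+J\d\dv Jb\,,\\
4\dv S^-b&=(\Delta-2\Lambda_2)b+\d\dv b-J\d\dv Jb\,.
\end{align*}
\end{lem}

\begin{proof}
The Ricci identity gives $2\dv Sb=-\Lambda_2b+\d\dv b$, so it suffices to prove the first formula. In complex indices, $2(S^+b)_{j\bar l}=D_jb_{\bar l}+D_{\bar l}b_j$. The derivative $D^{\bar l}$ is of type $(1,0)$, and so commutes with $D_j$. Also, $\Delta b_j=-2D^{\bar l}D_{\bar l}b_j$. Hence $4(\dv S^+b)_j=-\Delta b_j+2D_jD^{\bar l}b_{\bar l}$. The last term is the $j$-component of $\d\dv b+J\d\dv Jb$.
\end{proof}

\subsection{Factorisation}
\begin{thm}\label{thm:linear}
Let $\Omega$ be non-resonant and let $2<\delta<2m$. Then $P$ and $Q$ are bijective on $C^\infty_\delta$. For all sufficiently large $j$, they are isomorphisms $C^{j+2}_\delta\to C^j_\delta$.
\end{thm}

\begin{proof}
We work in $C^\infty_\delta$, and use freely the inverses provided by Proposition \ref{prop:Laplacians}. They commute with $\d$, $\dv$, $\tr$ and $J$.

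Eliminating $z$ from $Q$ leaves the operator $\Delta+4\Delta\Lambda_1^{-1}=\Delta\Lambda_2\Lambda_1^{-1}$ on functions. So $Q$ is bijective.

Similarly, $P$ is bijective if and only if its Schur complement $\Sigma$ is. This is the operator on pairs $(u,b)$ obtained by substituting
\[
q^+=4\Lambda_0^{-1}(ug+S^+b)\,,\qquad q^-=-4\Lambda_2^{-1}S^-b\,,
\]
into \eqref{eq:Pu} and \eqref{eq:Pb}. Its components are
\begin{align*}
u'&=(\Delta-4m-4)u-4\dv b-16\Lambda_0^{-1}\bigl((2m+2)u+\dv b\bigr)\,,\\
b'&=(\Delta-4)b-2\,\d u-8\Lambda_0^{-1}(\d u+\dv S^+b)-8\Lambda_2^{-1}\dv S^-b\,.
\end{align*}
Every one-form in $C^\infty_\delta$ splits uniquely as
\[
b=\d f_1+J\d f_2+b_0\,,\qquad\dv b_0=\dv Jb_0=0\,,
\]
with $f_1,f_2,b_0\in C^\infty_\delta$. Indeed, $f_1=-\Delta^{-1}\dv b$ and $f_2=\Delta^{-1}\dv Jb$. The operators $\Delta$, $\Lambda_j$ and their inverses preserve the three summands. We compute $\Sigma$ on each of them by Lemma \ref{lem:div}.

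If $u=0$ and $b=b_0$, then $4\dv S^+b=-\Delta b$ and $4\dv S^-b=(\Delta-2\Lambda_2)b$. So $u'=0$ and
\[
b'=\Delta\bigl(1+2\Lambda_0^{-1}-2\Lambda_2^{-1}\bigr)b=\Delta\Lambda_1^2\Lambda_0^{-1}\Lambda_2^{-1}b\,.
\]
If $u=0$ and $b=J\d f_2$, then $\dv S^+b=0$ and $4\dv S^-b=-2\Lambda_2b$. So $u'=0$ and $b'=J\d\Delta f_2$.

Finally, if $b=\d f_1$, then $4\dv S^+b=-2\Delta b$ and $4\dv S^-b=-2\Lambda_2b$. So $b'=\d f_1'$, where
\[
\begin{pmatrix}u'\\f_1'\end{pmatrix}=\Lambda_1\Lambda_0^{-1}\begin{pmatrix}\Delta-4m-8&4\Delta\\-2&\Delta\end{pmatrix}\begin{pmatrix}u\\f_1\end{pmatrix}\,.
\]
The entries of this matrix commute, and its determinant is $\Delta(\Delta-4m)$. All three blocks of $\Sigma$ are therefore bijective, and so is $P$.

Let $L$ denote $P$ or $Q$. By the open mapping theorem for Fr\'echet spaces, there is a $j_0$ such that $\|s\|_{C^0_\delta}\leq C\|Ls\|_{C^{j_0}_\delta}$ for all $s\in C^\infty_\delta$. For $j\geq j_0$, Schauder estimates improve this to $\|s\|_{C^{j+2}_\delta}\leq C_j\|Ls\|_{C^j_\delta}$. By mollification, any element of $C^j_\delta$ is a locally uniform limit of a sequence in $C^\infty_\delta$ that is bounded in $C^j_\delta$. The corresponding solutions are bounded in $C^{j+2}_\delta$, so a subsequence converges locally to a solution in that space. Injectivity on $C^{j+2}_\delta$ follows from elliptic regularity.
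\end{proof}

\begin{rem}
If $\Delta f=4mf$ for some non-zero $f\in C^\infty_\delta$, then $(u,b)=(2mf,\d f)$ determines an element of the kernel of $P$. So the hypothesis of Theorem \ref{thm:linear} cannot be dropped. Note also that the range of weights would be empty for $m=1$.
\end{rem}

\section{Einstein fillings}\label{sec:fillings}
\subsection{The existence theorem}
\begin{thm}\label{thm:main}
Let $\Omega\subset\C^{m+1}$, $m\geq2$, be a smoothly bounded strictly pseudoconvex domain that is non-resonant, and let $3<\delta<2m$. For every symmetric two-tensor $\sigma$ on $\partial\Omega$ in a $C^\infty$-neighbourhood of zero, there is a smooth invariant Lorentzian metric $G$ on $\R\times\Omega$ with the following properties.
\begin{enumerate}
\item $\Ric(G)=-(2m+2)G$.
\item Near the boundary, $G-G[\wt g_\sigma]\in C^\infty_\delta$. In particular, $x^2G$ extends continuously to $\overline{\mc Y}$ and induces $\wt g_\sigma$ on the boundary.
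\item The Killing field $k$ is timelike, $G(k,k)$ lies between two negative constants, and $G$ is geodesically complete.
\item If the Weyl tensor of $G$ is annihilated by $k$, then $\wt g_\sigma$ is locally the Fefferman metric of an integrable CR structure, with $k$ tangent to the fibres.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\chi$ be an invariant cut-off function, equal to $1$ near the boundary and supported in a small collar, and define
\[
G_\sigma:=G_0+\chi\bigl(G[\wt g_\sigma]-G[\wt g_0]\bigr)\,.
\]
By Lemma \ref{lem:asymp}(2), $G_\sigma$ depends continuously on $\sigma$ in $C^\infty_0$. Near the boundary, it differs from $G[\wt g_\sigma]$ by the fixed tensor $G_0-G[\wt g_0]\in C^\infty_{2m}$. By the same lemma, $\Ein(G_\sigma)$ belongs to $C^\infty_{2m}$ and depends continuously on $\sigma$ there. It vanishes for $\sigma=0$.

We use the Bianchi gauge, as in \cite{Biq}. For a metric $G$, let $\beta_G=-\dv_G+\frac12\d\tr_G$, and let $S_G$ be the symmetrised covariant derivative. For an invariant symmetric tensor $\gamma$, set
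\[
\mc F(\sigma,\gamma):=\Ein(G_\sigma+\gamma)+S_{G_\sigma+\gamma}\,\beta_{G_\sigma}\gamma\,.
\]
Fix $j$ so large that Theorem \ref{thm:linear} applies to $j$ and $j-1$. For small $\sigma$, $\mc F(\sigma,\cdot)$ is a smooth map from a fixed neighbourhood of zero in $C^{j+2}_\delta$ to $C^j_\delta$. This map and its derivative depend continuously on $\sigma$. We have $\mc F(0,0)=0$, and by the variation formula for the Ricci tensor \cite[Theorem 1.174]{Bes}, the derivative with respect to $\gamma$ at $(0,0)$ is $\frac12P$.

By Theorem \ref{thm:linear} and the implicit function theorem, $\mc F(\sigma,\gamma)=0$ has a unique small solution $\gamma\in C^{j+2}_\delta$, which tends to zero with $\sigma$. Let $G=G_\sigma+\gamma$. It is uniformly close to $G_0$, so the equation is uniformly elliptic on $\Omega$, and Schauder estimates give $\gamma\in C^\infty_\delta$.

Let $w=\beta_{G_\sigma}\gamma$. The contracted Bianchi identity $\beta_G\Ein(G)=0$ gives $\beta_GS_Gw=0$. The operator $2\beta_GS_G=\nabla^*\nabla-\Ric(G)$, from $C^{j+1}_\delta$ to $C^{j-1}_\delta$, tends to $Q$ in norm as $\sigma\to0$. It is therefore injective for small $\sigma$. Hence $w=0$, which proves (1).

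The first assertion of (2) is now clear. By Lemma \ref{lem:asymp}(1), the vector fields $k$, $\partial_x$, $e_i$ and $\ell$ have norms
\begin{align}\label{eq:norms}
O(1)\,,\qquad O(x^{-1})\,,\qquad O(x^{-1})\,,\qquad O(x^{-2})\,,
\end{align}
respectively. The coordinate components of $x^2(G-G[\wt g_\sigma])$ are thus $O(x^{\delta-2})$, which gives the second assertion.

For (3), we know that $G(k,k)$ is uniformly close to $-1$, and that the metric $g'$ induced on the orbit space is uniformly equivalent to $g$. Along a geodesic $c$, both $G(\dot c,\dot c)$ and $G(\dot c,k)$ are constant. So $g'(\dot c,\dot c)=G(\dot c,\dot c)-G(\dot c,k)^2/G(k,k)$ is bounded. Since $g$ is complete, the projection of $c$ stays in a compact subset of $\Omega$ over any bounded parameter interval. Then $\dot\phi$ is bounded as well, and $c$ extends.

For (4), let $\mc W$ be the difference between the curvature tensor of a metric and the curvature tensor of constant curvature $-1$. For $G$, this is the Weyl tensor. For $G[\wt g_\sigma]=x^{-2}(\d x^2+\wt g_x)$, the level sets of $x$ have unit normal $x\partial_x$ and second fundamental form $-x^{-2}\wt g_x-\Rho+O(x^2)$. The Gauss and Codazzi equations then give
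\begin{align}\label{eq:GC}
\mc W(k,X,Y,Z)&=x^{-2}\Weyl(k,X,Y,Z)+O(1)\,,&\mc W(x\partial_x,k,Y,Z)&=\pm\Cot(k,Y,Z)+O(x)\,,
\end{align}
where $X,Y,Z\in\{k,e_i,\ell\}$, and $\Weyl$, $\Cot$ refer to $\wt g_\sigma$. Passing to $G$ changes $\mc W$ by a tensor of norm $O(x^\delta)$. By skew-symmetry, $Y$ and $Z$ may be taken distinct. So by \eqref{eq:norms}, the two expressions in \eqref{eq:GC} change by $O(x^{\delta-5})$ and $O(x^{\delta-3})$ respectively. Since $\delta>3$, the hypothesis of (4) forces $k^a\Weyl_{abcd}=0$ and $k^a\Cot_{abc}=0$.

Moreover, $k$ is a twisting null Killing field of $\wt g_\sigma$, so that $\Rho(k,k)>0$. These are the hypotheses of Sparling's characterisation of the Fefferman metrics of integrable CR structures \cite{Gra}, see also \cite{CG}, and (4) follows.
\end{proof}

\begin{rem}
The filling is unique among invariant metrics $G_\sigma+\gamma$ with $\gamma$ small in $C^{j+2}_\delta$ and $\beta_{G_\sigma}\gamma=0$. By Remark \ref{rem:Gray}, the theorem applies to every invariant conformal structure near that of $\wt g_0$ for which $k$ is null.
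\end{rem}

\begin{rem}
On the ball, $G_0^{-1}(\d\phi,\d\phi)=|z|^2-1$, so $\d\phi$ is timelike for $x^2G_0$ up to and including the boundary. As $\sigma\to0$, $x^2G$ converges to $x^2G_0$ uniformly on $\overline{\mc Y}$. Hence $\phi$ is a time function for $G$, and these spacetimes are stably causal.
\end{rem}

\subsection{Fefferman spaces over almost CR manifolds}
\begin{cor}\label{cor:almost}
Let $\Omega$ be as in Theorem \ref{thm:main}, let $(H,J)$ be the CR structure of $\partial\Omega$, and fix $\alpha\in\R$. Let $(H,J')$ be an almost CR structure sufficiently close to $(H,J)$, and $\xi$ a sufficiently small one-form on $\partial\Omega$. Then the $\alpha$-Fefferman space of $(H,J')$, perturbed by $\xi$, is the conformal infinity of a geodesically complete stationary Einstein metric $G$. If $J'$ is not integrable, then $k$ is not the Reeb field of an Einstein--Sasaki structure for $G$.
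\end{cor}

\begin{proof}
The form $\d z^1\wedge\cdots\wedge\d z^{m+1}$ trivialises the canonical bundle of $J$ and, after projection, that of $J'$. In this trivialisation, the metric \eqref{eq:pert} is $\wt g_\sigma$ for a tensor $\sigma$ that tends to zero as $(J',\xi)\to(J,0)$. So Theorem \ref{thm:main} applies. The Reeb field of an Einstein--Sasaki structure annihilates the Weyl tensor, by the computation following \eqref{eq:conn}. Since $J'$ is recovered from the twist of $k$, the last claim follows from Theorem \ref{thm:main}(4).
\end{proof}

Smallness can be removed locally by rescaling, in the spirit of \cite{GS}.

\begin{cor}\label{cor:local}
Let $\wt g$ be a Fefferman metric, with an arbitrary basic perturbation, over an arbitrary almost CR manifold $\mc M$ of dimension $2m+1\geq5$. Each point of $\mc M$ has a neighbourhood $\mc U$ such that $(\R\times\mc U,\wt g,k)$ is conformally isometric to an open subset of the conformal infinity of a geodesically complete stationary Einstein metric on the product of $\R$ with the ball.
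\end{cor}

\begin{proof}
Write $\wt g=2\theta\odot\d\phi+\varsigma$, where $\varsigma$ is a symmetric tensor on $\mc M$ that restricts to $h$ on $H$. By Darboux's theorem, there are coordinates $(t,y)\in\R\times\C^m$ centred at the given point such that $\theta=\d t+\omega_0(y,\d y)$, where $\omega_0$ is the standard symplectic form. After a linear symplectic change, we may assume that $h=|\d y|^2$ at the origin.

Let $\tau_r(t,y,\phi)=(r^2t,ry,\phi)$. Then $r^{-2}\tau_r^*\wt g=\wt g_{\mathrm H}+\varsigma_r$, where $\wt g_{\mathrm H}=2\theta\odot\d\phi+|\d y|^2$ is the Fefferman metric of the Heisenberg group, and $\varsigma_r=r^{-2}\tau_r^*\varsigma-|\d y|^2$. As $r\to0$, $\varsigma_r\to0$ in $C^\infty$ on a fixed neighbourhood of the origin.

The Cayley transform identifies $\wt g_{\mathrm H}$ with the Fefferman metric $\wt g_0$ of the sphere, preserving $k$, up to an invariant conformal factor. Multiply $\varsigma_r$ by this factor and by a fixed cut-off function equal to $1$ near the origin. This gives a tensor $\sigma_r$ on the sphere, which tends to zero with $r$. The ball is non-resonant by Example \ref{exa:ball}, so Theorem \ref{thm:main} applies to $\sigma_r$ for small $r$.
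\end{proof}

\section{Obstruction-flat metrics}\label{sec:obstruction}
\subsection{The conjecture}
Let $k$ generate a twisting non-shearing congruence of null geodesics in dimension $2m+2\geq6$, and let $\FG$ denote the Fefferman--Graham obstruction tensor. Suppose that
\begin{align}\label{eq:hyp}
\Weyl_{abcd}k^av^bk^c&=0\,,&\Weyl_{abcd}k^av^b\nabla^ck^d&=0\,,&\FG_{ab}k^ak^b&=0\,,
\end{align}
for all $v\in k^\perp$. According to \cite[Conjecture 5.14]{TC}, the conformal structure with its congruence should then be locally isomorphic to a perturbed Fefferman space \eqref{eq:pert} with
\begin{align}\label{eq:conj}
\wt\xi=\xi^{(0)}+\sum_{0<|j|\leq m+1}\xi_0^{(2j)}\e^{2\i j\phi}\,\theta\,,
\end{align}
where $\xi^{(0)}$ is a one-form and the $\xi^{(2j)}_0$ are functions on $\mc M$. The conjecture places a further constraint on $\xi^{(0)}$, which we shall not need.

On the Heisenberg group, with $\theta=\d t+\omega_0(y,\d y)$ as above, consider the metrics
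\begin{align}\label{eq:gf}
\wt g_f=2\theta\odot\bigl(\d\phi+f(\phi)\theta\bigr)+|\d y|^2\,.
\end{align}
The vector field $k=\partial_\phi$ generates a twisting non-shearing congruence of null geodesics. The metric is invariant under Heisenberg translations and under $\mathrm U(m)$. The screen $k^\perp/k$ carries no invariant covector and no invariant trace-free symmetric form, so the first two conditions of \eqref{eq:hyp} hold for every $f$.

\begin{thm}\label{thm:conj}
Let $m\geq2$. For any $(a_0,\ldots,a_{2m})\in\R^{2m+1}$ with $a_0a_1\neq0$, there is a real-analytic function $f$ near $\phi=0$ such that $f^{(j)}(0)=a_j$ for $0\leq j\leq2m$, and the obstruction tensor of $\wt g_f$ vanishes identically. If $(a_j)$ lies outside a proper algebraic subset, then no open subset of $(\wt g_f,k)$ is isomorphic to an open subset of a perturbed Fefferman space of the form \eqref{eq:conj}.
\end{thm}

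A similar phenomenon was observed by L\"u, Pang and Pope \cite{LPP} for non-twisting, spherically symmetric metrics in dimension six. Our proof avoids computing $\FG$. We use only the following facts from \cite[Theorem 2.1]{GH}. The tensor $\FG$ is natural, trace-free and divergence-free, it vanishes for conformally flat metrics, and it involves $2m+2$ derivatives of the metric. Up to terms at least quadratic in the curvature, it equals
\begin{align}\label{eq:lead}
(\nabla^d\nabla_d)^{m-1}\bigl(\nabla^c\nabla_c\Rho_{ab}-\nabla_a\nabla_b\Rho_c{}^c\bigr)\,.
\end{align}

\subsection{Reduction to an ordinary differential equation}
Let $l=\partial_t-fk$, and let $e_i$ be the lifts of the coordinate fields of $y$ that are annihilated by $\theta$ and $\d\phi$. Then $k$ and $l$ are null, $\wt g_f(k,l)=1$, and the $e_i$ are orthonormal. Set
\[
E:=\FG(k,k)\,,\qquad F:=\FG(k,l)\,,\qquad N:=F-fE\,.
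\]
By symmetry and trace-freeness, $\FG(k,e_i)=\FG(l,e_i)=0$ and $\FG(e_i,e_j)=-\frac1mF\delta_{ij}$. In the rest of this section, $\partial$ and a prime denote $\d/\d\phi$.

\begin{lem}\label{lem:F}
The components of $\FG$ are polynomials in $f,f',\ldots,f^{(2m+2)}$. There is a constant $c\neq0$ such that
\begin{align}\label{eq:F}
F=c\,(\partial f\partial)^mf''+F_1\,,
\end{align}
where $\partial f\partial$ is the operator $p\mapsto(fp')'$, and $F_1$ is a linear combination of monomials $\prod_{i=1}^{m+1}f^{(d_i)}$. In each of these, either $\sum d_i\leq2m+1$, or $\sum d_i=2m+2$ and at least two of the $d_i$ exceed $1$.
\end{lem}

\begin{proof}
Introduce a parameter $\epsilon$ by taking $\theta=\d t+\epsilon\,\omega_0(y,\d y)$. The non-zero brackets of the frame are $[k,l]=-f'k$ and $[e_i,e_j]=-2\epsilon(\omega_0)_{ij}(l+fk)$. On functions of $\phi$, the frame acts by $k=\partial$, $l=-f\partial$ and $e_i=0$. Each connection coefficient and each frame derivative therefore carries exactly one $\epsilon$ or one $\partial$. So the components of $\FG$ are combinations of monomials $\epsilon^p\prod_{i=1}^rf^{(d_i)}$ with $p+\sum d_i=2m+2$.

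Rescaling $\phi$ and $t$ by reciprocal constants transforms $(\partial,\epsilon,f)$ into $(s\partial,s\epsilon,s^{-2}f)$, and $(k,l)$ into $(sk,s^{-1}l)$. This leaves $F$ unchanged, so $r=m+1$ for all its monomials.

Those with $\sum d_i=2m+2$ are found by setting $\epsilon=0$. The metric is then the product of a Euclidean space and a surface of scalar curvature $2f''$, and $\nabla^a\nabla_a=-2\partial f\partial$ on functions of $\phi$. On the Euclidean factor, $\Rho$ is a non-zero constant multiple of $f''|\d y|^2$, and the Hessian term in \eqref{eq:lead} vanishes. So \eqref{eq:lead} contributes the first term of \eqref{eq:F}. Every monomial of a covariant derivative of the curvature contains a factor $f^{(d)}$ with $d\geq2$. The terms at least quadratic in the curvature thus contain two such factors.
\end{proof}

\begin{lem}\label{lem:ODE}
We have $N=cf^{m-1}f'f^{(2m+1)}+N_1$, where $N_1$ is a polynomial in $f,\ldots,f^{(2m)}$. If $N\equiv0$ and $f'\neq0$, then $\FG=0$.
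\end{lem}

\begin{proof}
The volume form does not depend on $f$, and the gradient of $\phi$ is $l-fk$. So, for $X=k$ or $X=\partial_t=l+fk$, the divergence of $\FG(X,\cdot)$ is $\partial\,\FG(X,l-fk)$. Since $\FG$ is divergence-free, it is also $\frac12\FG^{ab}\pounds_X\wt g_{ab}$. Using $\pounds_k\wt g_f=2f'\theta^2$ and $\pounds_{\partial_t}\wt g_f=0$, we obtain
\begin{align}\label{eq:cons}
N'&=f'E\,,&\bigl(\FG(l,l)-f^2E\bigr)'&=0\,.
\end{align}
These hold for every $f$. A differential polynomial with zero derivative is constant, and $\FG=0$ for $f=0$. Hence $\FG(l,l)=f^2E$.

The first identity in \eqref{eq:cons} shows that $N$ does not involve $f^{(2m+2)}$. By \eqref{eq:F}, the only term of $E=(F-N)/f$ containing $f^{(2m+2)}$ is then $cf^{m-1}f^{(2m+2)}$. Substituting into $N'=f'E$ gives the stated form of $N$. Finally, if $N\equiv0$ and $f'\neq0$, then $E=0$ by \eqref{eq:cons}, and so $F=0$ and $\FG(l,l)=0$.
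\end{proof}

\subsection{Trigonometric solutions}
Let $\mc V$ be the complex span of the functions $\e^{2\i j\phi}$ with $|j|\leq m+1$.

\begin{lem}\label{lem:count}
The algebraic set $\{f\in\mc V\,|\,F\equiv0\}$ has complex dimension at most $m+2$.
\end{lem}

\begin{proof}
Write $f=w^{-m-1}p(w)$, where $w=\e^{2\i\phi}$ and $p$ is a polynomial of degree at most $2m+2$. If $p\neq0$ has no simple root in $\C^*$, then it has at most $m+1$ distinct roots there. Such polynomials form finitely many families, each with at most $m+2$ parameters.

Otherwise, $f=\sum_{j\geq1}f_j(\phi-\phi_0)^j$ for some $\phi_0\in\C$, with $f_1\neq0$. For $n\geq0$, consider the coefficient of $(\phi-\phi_0)^n$ in $F$. A monomial $\prod f^{(d_i)}$ contributes products $f_{j_1}\cdots f_{j_{m+1}}$ with $j_i\geq\max(1,d_i)$ and $\sum j_i=n+\sum d_i$. Hence each $j_i\leq n+m+2$. Equality requires that $\sum d_i=2m+2$ and that all the other indices be equal to $1$, which is impossible for the monomials of $F_1$. The coefficient in question is therefore
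\[
c\,(n+m+2)(n+m+1)\Bigl(\frac{(n+m)!}{n!}\Bigr)^2f_1^{\,m}f_{n+m+2}
\]
plus a polynomial in $f_1,\ldots,f_{n+m+1}$. So, if $F\equiv0$, every $f_j$ is a rational function of $f_1,\ldots,f_{m+1}$. An element of $\mc V$ is determined by its $(2m+2)$-jet at $\phi_0$. These solutions thus lie in the image of a rational map in the $m+2$ variables $f_1,\ldots,f_{m+1},\e^{2\i\phi_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
By Lemma \ref{lem:ODE}, $N=0$ is a regular analytic ordinary differential equation of order $2m+1$ wherever $ff'\neq0$. Its solution with initial data $(a_j)$ defines an obstruction-flat metric.

Suppose that an open subset of $(\wt g_f,k)$ is isomorphic to an open subset of a perturbed Fefferman space of the form \eqref{eq:conj}. For any generator $X$ of the congruence, the two-form $\frac12\d(\wt g(X,\cdot))$ defines an endomorphism of the screen. It is conformally invariant, and linear over functions in $X$. For both \eqref{eq:pert} and \eqref{eq:gf}, it is a complex structure when $X=\partial_\phi$. The isomorphism therefore matches these two generators up to sign. Both metrics are invariant on restriction to $k^\perp$, so the conformal factor is constant along $k$.

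Now compare $\pounds_k\wt g_f=2f'\theta^2$ with the Lie derivative $2\theta\odot\pounds_k\wt\xi$ of \eqref{eq:pert}. We see that $f'$ is a combination of the functions $\e^{2\i j\phi}$ with $0<|j|\leq m+1$, first on an interval, and then everywhere by analyticity. Hence $f\in\mc V$ and $F\equiv0$. By Lemma \ref{lem:count}, the $2m$-jets at $\phi=0$ of such functions lie in an algebraic subset of $\C^{2m+1}$ of dimension at most $m+2$. This subset is proper, since $m+2<2m+1$ for $m\geq2$, and so it meets $\R^{2m+1}$ in a proper algebraic subset.
\end{proof}

\begin{rem}
For $m=1$, the two dimensions $m+2$ and $2m+1$ coincide, which is consistent with the four-dimensional theorem of \cite{TC4}.
\end{rem}

\end{document}
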